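# Kinetic Geodesic Voronoi Diagrams by Edge Flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korman, van Renssen, Roeloffzen and Staals showed that the geodesic Voronoi diagram of $n$ sites moving linearly in a simple polygon with $m$ vertices can be maintained in $O(n+m)$ space through $O(m^3n^3\beta_z(n))$ events, where $\beta_z$ is a near-constant function. We give a simpler proof. We treat all their collapse and expand events as a single operation, an edge flip, and count the flips of three or four sites with one lower envelope lemma. Our data structure certifies that edges have positive length, and is built from balanced trees and a priority queue. The time per event improves from $O(k(\log^2 m+\log n))$ to $O(k\log(n+m))$, where $k$ is the number of neighbors of the affected cell.

## 1 Introduction

A simple polygon $P$ is a basic model of an environment with walls. The natural distance between two of its points is the length of the *geodesic*, the unique shortest path that joins them inside $P$. A set $S$ of sites divides $P$ into Voronoi cells according to which site is nearest. Dividing each cell further, according to the last bend of the geodesic from its site, gives the *augmented* Voronoi diagram. It tells every point where to head in order to reach a nearest site.

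When the sites move, the combinatorial structure of this diagram changes only at discrete times. A *kinetic data structure* (KDS) [5] keeps a set of simple conditions, called *certificates*, in a queue ordered by failure time, and repairs the diagram whenever one fails.

### 1.1 Related Work

Aronov [2] showed that the static diagram has size $O(n+m)$, and Oh [9] gave an optimal algorithm to construct it. For moving points in the plane, Guibas, Mitchell and Roos [6] maintain the Voronoi diagram by flips. They bound the number of flips using one lower envelope per pair of sites. Aronov, Guibas, Teichmann and Zhang [4] maintain the shortest path map of one site that moves linearly in a polygon, and show that it changes $O(m)$ times.

Korman, van Renssen, Roeloffzen and Staals [8] solved the problem for many sites in a polygon. Their main theorem is a KDS of size $O(n+m)$ that processes $O(m^3n^3\beta_z(n))$ events, each in $O(k(\log^2m+\log n))$ time. Here $\beta_z(n)=\lambda_z(n)/n$, where $\lambda_z(n)$ is the maximum length of a Davenport–Schinzel sequence of constant order $z$ on $n$ symbols.

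Their proof first develops bounds and data structures for a bisector and for a Voronoi center, and then treats each type of event in the full diagram. It uses a containment lemma for geodesic disks, the KDS of [4], link-cut trees, and an algorithm of Oh and Ahn [10] for locating Voronoi vertices.

### 1.2 Results and paper organization

We reprove the main theorem of [8], with a better time per event (Theorem 15). We also reprove all their upper bounds on the events of the full diagram, as listed in Table 1. Their lower bound constructions are not needed for the theorem, and we do not reprove them.

| Event | Upper bound in [8] | Upper bound here |
|---|---|---|
| 1,2 | $O(m^2n^2)$ | $O(m^2n^2)$ |
| 1,3 | $O(m^2n^2\min\{m\beta_z(n),n\})$ | $O(m^2n^2\beta_z(n))$ |
| 2,2 | $O(m^3n\beta_6(n))$ | $O(m^3n\beta_6(n))$ |
| 2,3 | $O(m^3n^2\beta_6(n)\beta_z(n))$ | $O(m^3n^2\beta_z(n))$ |
| 3,3 | $O(m^3n^3\beta_z(n))$ | $O(m^3n^3\beta_z(n))$ |
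| vertex | $O(m^2n\beta_6(n))$ | $O(m^2n\beta_6(n))$ |

*Table 1. The number of events of each type.*

The proof is simpler for three reasons.

1. We view the Voronoi edges, the extension segments and the polygon boundary as one plane graph. Collapses and expansions are then all the same flip (Section 3).
2. One envelope lemma counts all flips of three or four sites (Section 4.1). It measures position by arc length, so geodesic disks are not needed. Its input comes from our earlier bounds, applied to two or three sites, so bisectors and centers need no separate analysis.
3. The certificates that watch the Voronoi edges also detect changes in the shortest paths, apart from one collinearity test (Section 4.2). No auxiliary KDS or geodesic query structure is needed.

Several ideas come from [8]. These are the arguments for Lemmas 9 and 10, the use of envelopes along walls and extension segments, and the observation that 2,2-events far from the sites occur in a fixed order that a balanced tree can maintain. Our tree differs from theirs in storing only local constants. Flip certificates and the charging of 3,3-events to pairs of sites go back to [6].

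## 2 Preliminaries

We call the edges of $P$ *walls*, and consider a time interval during which all sites are in the interior of $P$. Let $f_p(x)$ be the geodesic distance from site $p$ to $x$. The *anchor* of $x$ for $p$ is the vertex of the geodesic that precedes $x$. It is either $p$ or a polygon vertex.

The *shadow* of a polygon vertex $v$ for $p$ is the set of points whose geodesic from $p$ passes through $v$. If the last edge of the geodesic to $v$ can be prolonged into the interior of $P$, then its prolongation up to $\partial P$ is the *extension segment* $E_{vp}$. This segment cuts off the shadow. It is *rotating* if the anchor of $v$ is $p$, and *static* otherwise.

An *alignment* $(p,v,u)$ occurs when a site $p$ and polygon vertices $v,u$ lie in this order on a segment contained in $P$. At all other times the extension segments of $p$ are pairwise disjoint.

**General Position.** As in [8], the input is generic. No three polygon vertices are collinear and no two sites collide. Alignments, and the events of Section 3 for all subsets of $S$, occur at finitely many times and one at a time. Each involves only the coincidences that its definition forces, and its defining equation changes sign. As usual for a KDS, algebraic problems of constant size are solved exactly in $O(1)$ time.

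**Geodesic Voronoi Diagrams.** The *owner* of a point is its nearest site, and the cell $V_p$ is the closure of the set that $p$ owns. A cell contains the geodesics from its site to all its points. Suppose that $p$ owns the polygon vertex $v$. The *parent* of $v$ is its anchor for $p$, its *weight* is $w_v=f_p(v)$, and its *window* is $E_{vp}\cap V_p$. Sites have weight zero.

The augmented diagram $\mathrm{VD}(S)$ is the plane graph formed by $\partial P$, the cell boundaries and the windows. It has size $O(n+m)$ [2]. The points of a face share an anchor $g$, and their distance to the owner is $w_g+\|gx\|$. The edges are *wall pieces*, windows, and hyperbolic *arcs*. The nodes are the polygon vertices and *junctions* of degree three. A *Voronoi edge* is a maximal path of arcs between the same two cells.

We use the following static facts about the bisector $B_{pq}=\{x: f_p(x)=f_q(x)\}$.

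**Lemma 1.** *Suppose that no polygon vertex is equidistant from two of the sites $p,q,r$.*

*(a) $B_{pq}$ is a simple smooth curve that meets $\partial P$ exactly in its two ends. It meets each extension segment of $p$ or $q$ at most once [2].*

*(b) $B_{pq}$ meets each wall at most once [1].*

*(c) At most one point is equidistant from $p$, $q$ and $r$ [3].*

Part (b) is stated in [1] for a diagonal that has both sites on one side. Gluing a thin triangle to the outside of a wall makes it such a diagonal.

**Lemma 2.** *Let $x\in B_{pq}$, and suppose that the geodesics from $p$ and $q$ to $x$ share no polygon vertex and $x$ is not one. Then $B_{pq}$ is transversal at $x$ to any wall, and to any extension segment of $p$ or $q$. It is also transversal to $B_{pr}$ if the same hypothesis holds for all pairs among $p,q,r$.*

*Proof.* The gradient of $f_p$ is the unit vector in which the geodesic arrives, and it is continuous in position and time. The gradients of $f_p$ and $f_q$ differ, since otherwise the nearer of the two anchors would lie on both geodesics.

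At a wall both gradients point weakly outward, so their components along the wall differ. Along an extension segment of $p$, the function $f_p$ grows at rate one and $f_q$ more slowly. Finally, three distinct unit vectors are not collinear, so $\nabla(f_p-f_q)$ and $\nabla(f_p-f_r)$ are independent. ∎

By Lemmas 1 and 2, the part of $B_{pq}$ that is closer to a third site is a prefix or a suffix. Hence two cells share at most one Voronoi edge.

The first part of the next lemma is essentially due to [4].

**Lemma 3.** *(a) A site $p$ has at most $2m$ alignments. Between consecutive ones, each extension segment of $p$ ends on a fixed wall, and for each vertex $v$ we have $f_p(v)=\|p(t)a\|+c$ with a fixed vertex $a$ and a constant $c$.*

*(b) The interior of a wall, or a bisector $B_{pq}$, meets at most two rotating extension segments of $p$.*

*Proof.* (a) At an alignment $(p,v,u)$, the vertex $u$ starts or stops seeing $p$. As $P$ is simple, $u$ sees a connected part of the trajectory of $p$, so this happens at most twice for each $u$. An alignment is needed for the geodesic to a vertex to gain or lose a bend, and for an extension segment to appear, disappear or change walls.

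(b) The shadows of the rotating segments are disjoint. The curve enters or leaves a shadow whenever it meets the corresponding segment, and it meets each segment at most once. So it leaves at most one of these shadows and enters at most one. ∎

A *piece* of a function or trajectory is its restriction to a time interval on which it is continuous and has one semi-algebraic description of constant size. An event specified by $O(1)$ pieces occurs $O(1)$ times. Indeed, its times form a semi-algebraic set of constant complexity, which is finite by general position.

**Lemma 4** (Sharir and Agarwal [11])**.** *Suppose that $n$ partial functions consist of $N$ continuous parts in total, each defined on an interval, and that any two parts meet at most $s$ times. Then their lower envelope has $O((N+n)\beta_{s+2}(n))$ breakpoints.*

This form follows from the usual one by cutting the time axis into $O(N/n+1)$ slabs that each meet $O(n)$ parts. The functions need not be algebraic.

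## 3 A Single Event

We distinguish three kinds of events.

- An *alignment event* is an alignment $(p,v,u)$ in which $p$ owns $v$, and either $p$ owns $u$ or $\overline{vu}$ is a wall.
- At a *vertex event*, a polygon vertex has two nearest sites, and its anchors for them differ.
- At a *flip*, neither of the above occurs, but some point $x$ has $j\ge2$ nearest sites and lies on $4-j$ curves that are walls or extension segments of these sites.

There are five types of flips. An $a,b$-flip is an $a,b$-collapse or $a,b$-expand event in the terminology of [8].

| Type | 1,2 | 2,2 | 1,3 | 2,3 | 3,3 |
|---|---|---|---|---|---|
| Nearest sites | 2 | 2 | 3 | 3 | 4 |
| Curves through $x$ | wall, window | two windows | wall | window | none |

**Lemma 5.** *Between consecutive events, the graph $\mathrm{VD}(S)$ and the parents do not change.*

*Proof.* Fix a time without an event, and a point $x$.

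Suppose that $x$ is a polygon vertex. It has one nearest site, since otherwise the first vertex common to the two geodesics would give a vertex event. As there is no alignment event, its parent is stable, its edges leave it in different directions, and no other edge passes through it.

For any other $x$, its nearest sites, together with the walls and their extension segments through $x$, number at most three. The curves through $x$ move continuously and meet transversally, by Lemma 2.

In both cases the diagram near $x$ persists for a short time. The lemma follows by compactness of $P$. ∎

**Lemma 6.** *Just before and just after a flip at $x$, the diagram near $x$ consists of the same four edges, joined by a fifth edge that degenerates to $x$ at the flip. The fifth edge is a wall piece or an arc. Nothing else changes.*

*Proof.* At the flip, the $j$ cells form $j$ sectors around $x$, and each extension segment through $x$ contributes a window inside a sector. So exactly four edges end at $x$. They separate four different faces, counting the exterior of $P$.

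Take a small disk around $x$. At nearby times, exactly these four edges cross its boundary. No face lies inside the disk, because every face of $P$ extends to its anchor. Hence the graph inside the disk is a forest with four leaves and inner nodes of degree three. It is connected, since otherwise two of the four faces would merge. So it has the shape of an H.

The disk can be arbitrarily small, so the middle edge degenerates to $x$. It is not a window, since a window starts at a polygon vertex. Away from $x$ the proof of Lemma 5 applies. ∎

There are two ways to join four edges in an H, and the flip exchanges them.

We say that an event is *confined* to a point or segment $Z$ if the graph does not change away from $Z$, and only $O(1)$ anchors and walls occur near $Z$. The diagram near $Z$ is then given by the minimum of $O(1)$ functions $w_g+\|gx\|$, each restricted to the points that $g$ sees past those walls. So $O(1)$ edges change, and we can compute their replacements by brute force from these weights.

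**Lemma 7.** *An alignment event $(p,v,u)$ is confined to a segment. It affects only edges at $v$, $u$ and their neighbors, and no parent other than that of $u$. If $\overline{vu}$ is not a wall, then a wall piece or arc at the far end of the window of $v$ shrinks to a point.*

*Proof.* Prolong $\overline{pv}$ beyond $v$ for as long as it stays in $V_p$, and call this prolongation $Z$. Away from $Z$ the proof of Lemma 5 applies. The anchors near $Z$ are among $p$, $v$, $u$, and at most one more at the far end of $Z$. The edges near $Z$ are the wall pieces and windows at $v$ and $u$, and the edges adjacent to these. Only $u$ can change parent, between $p$ and $v$.

Suppose that $\overline{vu}$ is not a wall, so that $p$ owns $u$. Just before the event, the window of $v$ either ends on a wall at $u$ or passes by $u$. In the first case, the wall piece between its end and $u$ shrinks. In the second case, $u$ has an almost parallel window. The ends of both windows converge to the far end of $Z$, and the edge between them shrinks. ∎

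**Lemma 8.** *A vertex event at $v$ is confined to a point or segment. It affects only edges with an endpoint within two steps of $v$, and no parent other than that of $v$. A wall piece at $v$ or the window of $v$ shrinks to a point. If it is the window, then it ends at an endpoint of the first or last arc of a Voronoi edge.*

*Proof.* Suppose that $v$ passes from $p$ to $q$, and let $a$ and $b$ be its anchors for $p$ and $q$. Let $R$ be the intersection of its two shadows. This is either $\{v\}$ or one of the two shadows. Let $Z$ be the part of the boundary of $R$, relative to $P$, that has $p$ and $q$ as nearest sites. So $Z$ is $\{v\}$ or an initial part of $E_{vp}$ or $E_{vq}$.

Outside $R$ the proof of Lemma 5 applies. In the interior of $R$ it applies too, because there $p$ and $q$ act as one source at $v$, with the continuous weight $\min\{f_p(v),f_q(v)\}$. Only the owner changes there. The anchors near $Z$ are $a$, $b$, $v$, and at most one more at the far end of $Z$.

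Turn a ray around $v$, inside $P$, from $a$ towards $b$, until it reaches a wall or $E_{vp}$. It turns by an angle $\alpha\le\pi$. Its final direction makes an angle $\alpha'<\alpha$ with $\overline{vb}$, measured inside $P$. This is clear if the ray has passed $b$. Otherwise $\alpha=\pi$, and $\alpha+\alpha'<2\pi$.

In this direction $f_p$ has derivative $-\cos\alpha$ at $v$, and $f_q$ has the smaller derivative $-\cos\alpha'$. So at the event $q$ is strictly closer just beyond $v$. The edge of $V_p$ that leaves $v$ in this direction must therefore shrink to $v$.

Suppose that this edge is the window. Just before the event it ends on the Voronoi edge between $p$ and $q$. There the Voronoi edge enters the shadow of $v$ for $p$, and by Lemma 1(a) it never leaves it. At the event, the points of this shadow that are equidistant from $p$ and $q$ are exactly those of $R$. Just before, $p$ is strictly closer in the interior of $R$. So this final portion of the Voronoi edge stays near $Z$. Its anchors can only be $v$ and $b$, and hence it is a single arc.

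The edges near $Z$ are those at $v$ and at its neighbors, together with those at the far end of this arc. ∎

## 4 The Geodesic Voronoi Diagram

### 4.1 Bounding the Number of Events

By Lemma 3 there are $O(mn)$ alignment events. We first count the events that involve two sites.

**Lemma 9.** *There are $O(m^2n\beta_6(n))$ vertex events. The window of any one vertex takes part in $O(m^2n\beta_6(n))$ 2,2-flips.*

*Proof.* The weight $w_v$ is the lower envelope of the $n$ functions $f_p(v)$. Cut each of them at the alignments of its site. This gives $O(mn)$ pieces of the form $\|p(t)a\|+c$, and squaring twice shows that two pieces meet at most four times. By Lemma 4, $w_v$ has $O(mn\beta_6(n))$ pieces. Every vertex event at $v$ is a breakpoint, which gives the first bound.

A 2,2-flip on the windows of $u$ and $v$ requires $w_u+\|ux\|=w_v+\|vx\|$ at the intersection $x$ of their extension segments. The pieces of $w_u$ and $w_v$ divide time into $O(mn\beta_6(n))$ intervals. In each of them this condition has constant size, so it holds $O(1)$ times. Now sum over $u$. ∎

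**Lemma 10.** *There are $O(m^2n^2)$ 1,2-flips.*

*Proof.* Fix sites $p,q$ and one of the $O(m)$ intervals between their alignments. We show that it contains $O(m)$ 1,2-flips on windows of $p$ with $q$ as second site.

At such a flip, $f_p(y)=f_q(y)$ at the far end $y$ of an extension segment of $p$. The function $f_p(y)$ is a single piece. The function $f_q(y)$ needs a new piece only when $y$ passes the end of an extension segment of $q$. For this, the two segments must end on the same wall and one of them must be rotating. By Lemma 3(b) there are $O(m)$ such pairs of segments, and each pair gives $O(1)$ new pieces. So there are $O(m)$ pieces over all $y$, with $O(1)$ flips each. ∎

For the remaining flips we define a *carrier* to be a site $p$ together with an oriented curve $\Gamma$ that is a wall, an extension segment $E_{vp}$, or a bisector $B_{pq}$. By Lemmas 1 and 2, each further site $r$ has at most one *cut point* on $\Gamma$, where $f_r=f_p$. It is closer than $p$ on exactly one side of that point. We cut the trajectory of a cut point into pieces that contain no alignment of the two or three sites concerned, and no vertex event of any pair of them.

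Consider a flip of three or four sites at $x$. Choose one of the four edges at $x$: the window if there is one, otherwise a wall piece if there is one, and otherwise an arc. This edge lies on a carrier $(p,\Gamma)$ and in $V_p$, and two further sites have their cut points at $x$. We charge the flip to this carrier.

**Lemma 11.** *If the trajectories of the cut points on a carrier have $N$ pieces in total, then the carrier is charged $O((N+n)\beta_z(n))$ times.*

*Proof.* Represent a cut point by its arc length from the start of $\Gamma$. During a piece, $\Gamma$ and its tangent vary continuously, so this coordinate is continuous. By transversality, the side on which the cutting site is closer does not change. Two coordinates agree only when the two cut points coincide, which happens $O(1)$ times for each pair of pieces.

At a charged flip, suppose that the chosen edge precedes $x$ on $\Gamma$. Since this edge lies in $V_p$, both cutting sites are closer on the side after $x$. No site that is closer after its cut point has an earlier cut point. So the flip is a breakpoint of the lower envelope of the pieces of this kind, and Lemma 4 applies. The case in which the edge follows $x$ is symmetric. ∎

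It remains to count pieces. A cut point is a junction in the diagram of two or three sites. Apart from the $O(m^2)$ alignments and vertex events of these sites, it needs a new piece only at a flip of that small diagram in which it takes part.

**Lemma 12.** *There are $O(m^2n^2\beta_z(n))$ 1,3-flips, $O(m^3n^2\beta_z(n))$ 2,3-flips, and $O(m^3n^3\beta_z(n))$ 3,3-flips.*

*Proof.* The 1,3-flips are charged to walls. For fixed $p$ and $r$, the cut points on all walls together are the two ends of $B_{pr}$. By Lemma 10 for two sites, they have $O(m^2)$ pieces. So for fixed $p$, the sum of $N+n$ over all walls is $O(m^2n)$. Apply Lemma 11 and sum over $p$.

The 2,3-flips are charged to the $O(mn)$ carriers $E_{vp}$. The cut point of $r$ is the far end of the window of $v$ in $\mathrm{VD}(\{p,r\})$. By Lemmas 9 and 10 for two sites, it has $O(m^2)$ pieces. So $N=O(m^2n)$ for each carrier.

The 3,3-flips are charged to the $O(n^2)$ carriers $B_{pq}$. The cut point of $r$ is a junction of $\mathrm{VD}(\{p,q,r\})$. This diagram has no 3,3-flips, so the bounds already proved show that it has $O(m^3)$ events. So $N=O(m^3n)$ for each carrier. ∎

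**Theorem 13.** *For $n$ sites moving linearly in a simple polygon with $m$ vertices, the augmented geodesic Voronoi diagram changes $O(m^3n^3\beta_z(n))$ times. The numbers of events of each type obey the last column of Table 1.*

*Proof.* Combine Lemmas 3, 5, 9, 10 and 12. ∎

In [8], a collapse or expansion that accompanies an alignment or a vertex event is counted separately. There are $O(m^2n\beta_6(n))$ such times, which is within every bound of Table 1.

### 4.2 A KDS for a Voronoi Diagram

The plan is to certify that every edge has positive length. The one difficulty is that a change of parent alters the formula for the weight of every descendant, and so the failure times of many edges. We therefore show that $O(1)$ certificates per Voronoi edge suffice.

**Maintaining the weights.** The parent relation among the polygon vertices is a forest. Its roots are the vertices whose parent is a site, and each root stores that site. We keep the Euler tour of each tree in a balanced tree [7], recording $+\ell$ when the tour descends an edge of length $\ell$ and $-\ell$ when it returns.

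The root $a$ above a vertex $v$ starts the tour, and the distance $c$ from $a$ to $v$ is a prefix sum. So we find the owner $p$ and the formula $w_v=\|p(t)a\|+c$ in $O(\log m)$ time. A change of parent takes $O(1)$ splits and concatenations.

**Maintaining the Voronoi edges.** Cut each Voronoi edge at the ends of rotating windows. By Lemma 3(b) this gives at most five *chains*. An arc is *inner* if it is neither first nor last in its chain. Both ends of an inner arc lie on static windows.

**Lemma 14.** *A chain can be stored in linear space, with splits and concatenations in $O(\log m)$ time, so that it reports at most two* champions *among its inner arcs. Whenever an inner arc shrinks to a point, a champion does. The champions stay the same as long as the chain and its windows do.*

*Proof.* Let $e$ be an inner arc. If its two windows are on the same side of the chain, they lie on fixed disjoint segments and $e$ cannot shrink. Otherwise they lie on two fixed rays, one on each side, and $e$ can shrink only to their intersection $x_e$. We ignore $e$ unless $x_e$ exists.

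The anchors $g$ and $h$ to the left and right of $e$ are polygon vertices. Put
$$\phi(x)=w_g+\|gx\|-w_h-\|hx\|.$$
Along the left ray, $\|gx\|$ grows at rate one. The distance $\|hx\|$ grows more slowly, as no three vertices are collinear. So $\phi$ has only one zero on this ray, and likewise on the right ray. These zeros are the ends of $e$. Hence $e$ degenerates exactly when its *slack* $\phi(x_e)$ is zero. In particular, the slack keeps its sign while $e$ exists.

Walk along the chain. Passing the window of a vertex $u$ changes $w_g-w_h$ by a constant, namely plus or minus the distance from $u$ to its parent. So the slack of $e$ is $\Delta(t)+c_e$, where $\Delta(t)$ is common to the whole chain and
$$c_e=(\text{sum of the increments before } e)+\|gx_e\|-\|hx_e\|.$$
Among the arcs of positive slack, the one with least $c_e$ reaches zero first. Among those of negative slack, the one with greatest $c_e$ does. These are the champions.

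Store the chain in a balanced tree, once in each direction. Each node holds the sum of the increments in its subsequence, and the champions of that subsequence with their values $c_e$ relative to its start. These fields follow in $O(1)$ time from those of its children, so splits and concatenations maintain them. ∎

**The data structure.** We store the graph $\mathrm{VD}(S)$ with the anchors on the sides of each edge, the forest, and the chains of each Voronoi edge. Each site has a list of its Voronoi edges. The event queue holds certificates that

1. every wall piece has distinct endpoints;
2. in every chain, the first arc, the last arc, the windows ending at an endpoint of these two arcs, and the champions have distinct endpoints;
3. no root has a wall that is collinear with its site.

This takes $O(n+m)$ space. Each certificate is determined by $O(1)$ anchors, parents and walls. So we obtain its failure time from $O(1)$ weight queries.

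Certificates fail exactly at the events. No edge degenerates between events, by Lemma 5, and a failure of type 3 is an alignment event. Conversely, every event is detected:

- At a flip, a wall piece or an arc shrinks (Lemma 6). If it is an inner arc, Lemma 14 applies.
- At an alignment event $(p,v,u)$, the vertex $v$ is a root. If $\overline{vu}$ is a wall, a certificate of type 3 fails. Otherwise an edge at the end of a rotating window shrinks (Lemma 7). This is a wall piece, or the first or last arc of a chain.
- At a vertex event, the edge given by Lemma 8 has a certificate of type 1 or 2.

**Handling events.** The failed certificate locates the event. By Lemmas 6–8 we replace $O(1)$ nearby edges and change at most one parent. We split the affected chains around the replaced edges and concatenate the parts again. We then renew the certificates of these edges and chains, and of the vertex that changed parent. All this takes $O(\log(n+m))$ time, and for a flip nothing more is needed.

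If a vertex changed parent, let $p$ be its owner before the event. Only the descendants of this vertex get new weight formulas, and $p$ owned all of them. A certificate depends on the weight of such a vertex only if its edge has an endpoint on a Voronoi edge of $V_p$.

We therefore go through the $k$ Voronoi edges that $V_p$ had before the event. For each, we look up its present owners and update their lists. We renew the $O(1)$ certificates of its chains and of the edges at its two ends. By Lemma 14, the trees of the unaffected chains need no update. This takes $O(k\log(n+m))$ time.

Together with Theorem 13, this proves the main result.

**Theorem 15.** *The augmented geodesic Voronoi diagram of $n$ sites that move linearly in a simple polygon with $m$ vertices can be maintained by a KDS of size $O(n+m)$ through $O(m^3n^3\beta_z(n))$ events. A flip takes $O(\log(n+m))$ time. Any other event takes $O((k+1)\log(n+m))$ time, where $k$ is the number of neighbors of the affected cell. Both time bounds hold in the worst case.*

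## 5 Conclusion

Viewing the augmented diagram as one plane graph gives a common description of its events, and a data structure made of balanced trees. Two questions from [8] remain open. The first is whether the factor $k$ can be removed, which here is needed only for alignment and vertex events. The second is the true number of events, for which their lower bound is $\Omega(m^3n+mn^2)$.
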